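\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
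\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}

\title{A Semigroup Proof of the Wu-Type Inequality for\\
Ultra-Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Wang (2026) proved that ultra-log-concave measures on $\N^d$ satisfy a weighted Wu-type modified log-Sobolev inequality with the sharp constant $1$. Their proof uses Poisson stochastic localization. We give a short, elementary proof: the difference between the two sides of the inequality is nonincreasing along the birth-death semigroup. This monotonicity follows from the hypothesis and the tangent-plane inequality for a convex function of two variables. The same computation gives their discrete Brascamp--Lieb and weighted Poincar\'e inequalities, and it extends the Wu-type inequality to $\Phi$-entropies.
\end{abstract}

\tableofcontents

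\section{Introduction}
\label{sec:introduction}

For a strongly log-concave measure on $\R^d$, the Poincar\'e and log-Sobolev inequalities have a common proof, due to Bakry and \'Emery \cite{BE85}. One runs the Langevin semigroup and checks that the deficit in the inequality decreases. The curvature hypothesis enters once, to give a sign to a quadratic form.

On downward closed subsets of $\{0,1\}^d$ or $\N^d$, the role of the Hessian is played by a local matrix built from the birth rates of a birth-death chain \cite{CCCYZ25,CW26}. Here variance and entropy have been treated very differently. The Poincar\'e inequality follows from a short Bochner-type computation \cite{KKO13,GJMPPS26,CW26}. The entropy inequality has been reached through a localization process and covariance estimates for all tilts and pinnings of the measure. G\"obel et al.\ point out that their short argument does not recover the modified log-Sobolev inequality of \cite{CCCYZ25} on the hypercube \cite[Section~1]{GJMPPS26}.

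It is natural to ask: \emph{Can the entropy inequality be read off from the local matrix by differentiating once along the semigroup?} We show that it can, provided that one differentiates Wu's one-sided energy instead of the entropy production.

\subsection{Ultra-Log-Concave Measures}
\label{subsec:ulc}

We use the definitions of \cite{CW26}. Throughout, $\mu$ is a probability measure on $\N^d$ whose support $\Omega$ is downward closed. Put $a(\n):=\n!\,\mu(\n)$, where $\n!:=\prod_i n_i!$. The birth rates and the active coordinates at $\n\in\Omega$ are
\[
b_i(\n):=\frac{a(\n+\e_i)}{a(\n)}=\frac{(n_i+1)\mu(\n+\e_i)}{\mu(\n)},
\qquad
\cI_\n:=\{i: b_i(\n)>0\}.
\]
Define three symmetric matrices indexed by $\cI_\n$:
\begin{equation}
(\bC_\n)_{ij}:=1-\frac{a(\n)\,a(\n+\e_i+\e_j)}{a(\n+\e_i)\,a(\n+\e_j)}
=1-\frac{b_j(\n+\e_i)}{b_j(\n)},
\label{eq:C}
\end{equation}
$\bD_\n:=\operatorname{diag}(1/b_i(\n))$, and $\bK_\n:=\bC_\n+\bD_\n$. For $\delta>0$, the measure is \emph{$\delta$-ultra-log-concave} ($\delta$-ULC) if $\bK_\n\succeq\delta\bD_\n$ for all $\n\in\Omega$. It is \emph{ULC} if this holds with $\delta=1$, that is, if every $\bC_\n$ is positive semidefinite.

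With $\nabla_i^{\pm}f(\n):=f(\n\pm\e_i)-f(\n)$, the birth-death generator and its Dirichlet form are
\[
\cL f(\n):=\sum_{j=1}^d\bigl(b_j(\n)\nabla_j^+f(\n)+n_j\nabla_j^-f(\n)\bigr),
\qquad
\cE(f,g):=\E_\mu\Bigl[\sum_{i=1}^d b_i\,\nabla_i^+f\,\nabla_i^+g\Bigr].
\]
Terms with rate zero are always omitted, and $\nabla^+f(\n)$ denotes the vector $(\nabla_i^+f(\n))_{i\in\cI_\n}$.

\subsection{Functional Inequalities}
\label{subsec:results}

Our main purpose is a new proof of the following theorem of Chen and Wang. Write $\Ent_\mu[f]:=\E_\mu[f\log f]-\E_\mu[f]\log\E_\mu[f]$ and
\[
\Psi(u,v):=(u+v)\log(u+v)-u\log u-v(\log u+1).
\]

\begin{theorem}[{Weighted Wu-type modified log-Sobolev inequality; \cite[Theorem~1.3]{CW26}}]
\label{thm:wu}
If $\mu$ is ULC, then every positive $f\in L^1(\mu)$ satisfies
\[
\Ent_\mu[f]\le\E_\mu\Bigl[\sum_{i=1}^d b_i\,\Psi(f,\nabla_i^+f)\Bigr]\le\cE(\log f,f).
\]
\end{theorem}

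The lemma behind our proof also yields their two variance inequalities. Neither is needed for Theorem~\ref{thm:wu}.

\begin{theorem}[{Brascamp--Lieb and Poincar\'e inequalities; \cite[Theorems~1.2 and~1.1]{CW26}}]
\label{thm:variance}
Let $f\in L^2(\mu)$.
\begin{enumerate}
\item If $\bK_\n\succ\bO$ for all $\n\in\Omega$, then
$\Var_\mu[f]\le\E_\mu\bigl[(\nabla^+f)^\top\bK^{-1}\nabla^+f\bigr]$.
\item If $\mu$ is $\delta$-ULC, then $\delta\,\Var_\mu[f]\le\cE(f,f)$.
\end{enumerate}
\end{theorem}

These are inequalities in $[0,\infty]$, and $\Omega$ may be infinite. They contain the formal statements in \cite{CW26}, where the test functions have finite energy or finite support, and where the entropy inequality is stated for measures with finite first moments.

\subsection{Our Approach}
\label{subsec:approach}

\paragraph{The localization route.}
The proof of Theorem~\ref{thm:wu} in \cite[Sections~3.3--3.4, 4.2--4.6, A.1--A.2]{CW26} starts from a Bochner formula and the resulting Poincar\'e inequality. Applied to every tilted pinning, this gives covariance bounds, which convex duality for exponential families turns into entropic stability. It\^o calculus for Poisson stochastic localization then gives approximate conservation of entropy. The inequality is obtained in a limit of noising-denoising chains.

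\paragraph{Dissipation of the one-sided energy.}
We replace all of these steps by Lemma~\ref{lem:dissipation}, whose proof is shorter than that of the Bochner formula alone. The middle term of Theorem~\ref{thm:wu} is a weighted sum, over the edges $(\n,\n+\e_i)$ of $\Omega$, of
\[
B(x,y)=y\log(y/x)-y+x,\qquad x=f(\n),\quad y=f(\n+\e_i).
\]
Under the semigroup, the two endpoints of an edge move in parallel, up to two corrections. The parallel motion can only decrease the sum, because $B$ is convex. The first correction is the death of the extra particle at the upper endpoint. Since $\partial_yB=\log(y/x)$, it contributes exactly the derivative of the entropy. The second correction is the mismatch between the birth rates at the two endpoints, which is recorded by $\bC_\n$. The key point is that
\[
\partial_xB=-(y-x)/x
\]
is \emph{linear} in the increment $y-x$, with a coefficient shared by all edges going up from $\n$. The second correction is therefore minus a quadratic form in $\bC_\n$, and ultra-log-concavity makes it nonpositive.

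\subsection{Related Work}
\label{subsec:related}

\paragraph{Bochner arguments for the variance.}
The matrix criterion for the spectral gap appears for point processes in \cite{KKO13}, building on \cite{BCDPP06}, and for set systems in \cite{CCCYZ25}. The closest predecessor of our computation is the proof of G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller \cite{GJMPPS26}, who compare $\cL$ with the generator of a pinned measure. We use the same auxiliary generator. Subtracting the two coordinates of \eqref{eq:edge} below gives their commutator identity, and the quadratic case of Lemma~\ref{lem:dissipation} is their Bochner inequality, written on $\N^d$. We claim no new idea in that case.

\paragraph{Semigroup arguments for the entropy.}
The one-sided inequality originates with Wu \cite{Wu00} on Poisson space. Chafa\"i \cite{Cha06} studied its $\Phi$-entropy versions for binomial and Poisson laws, and the convexity of the underlying Bregman divergences. The idea of comparing the time derivatives of the one-sided energy and the entropy is used by Johnson \cite[Section~6]{Joh17} for one-dimensional chains with unit birth rates. Chafa\"i and Joulin \cite{CJ13} combine an auxiliary chain with convexity in two variables, again in one dimension, and Conforti \cite{Con22} combines such convexity with couplings. These last two arguments, like those of \cite{CDPP09,DPP13}, work with the symmetric entropy production. Our contribution is the observation that the one-sided energy produces a quadratic form in every dimension, so that positive semidefiniteness is enough.

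\paragraph{Other entropy inequalities.}
The standard modified log-Sobolev inequality was proved for homogeneous strongly log-concave measures in \cite{CGM21}, and for downward closed set systems in \cite{CCCYZ25}. For recent work in neighboring settings, see \cite{Erc26} on matroids and \cite{EHS26} on point processes under a Dobrushin-type condition. We know of no earlier proof of Theorem~\ref{thm:wu} other than the one in \cite{CW26}.

\subsection{Organization}

Section~\ref{sec:preliminaries} records the elementary facts that we use. Section~\ref{sec:proof} proves Theorems~\ref{thm:wu} and~\ref{thm:variance}. Section~\ref{sec:examples} gives examples and is not needed for the proofs.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Finite Birth-Death Chains}
\label{subsec:chains}

Suppose that $\Omega$ is finite. The identity $\mu(\n)b_j(\n)=(n_j+1)\mu(\n+\e_j)$ is detailed balance for $\cL$. Hence $\mu$ is stationary and $\cE(f,g)=-\E_\mu[f\,\cL g]$. Every state communicates with $\mathbf 0$, so the chain is irreducible. Consequently
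\[
f_t:=e^{t\cL}f
\]
takes values in $[\min f,\max f]$, has mean $\E_\mu[f]$, and converges to this mean as $t\to\infty$. Also, $\cL$ is invertible on functions of mean zero.

\subsection{Entropies and One-Sided Energies}
\label{subsec:energies}

\begin{definition}
Let $\Phi$ be a convex $C^2$ function on an open interval $J$. We call $\Phi$ \emph{admissible} if its Bregman divergence
\[
B(x,y):=\Phi(y)-\Phi(x)-\Phi'(x)(y-x)\ge0
\]
is a convex function of $(x,y)\in J^2$. The $\Phi$-entropy and the \emph{one-sided energy} of an integrable $f:\Omega\to J$ are
\[
\Ent^\Phi_\mu[f]:=\E_\mu[\Phi(f)]-\Phi(\E_\mu[f]),
\qquad
\cW_\Phi(f):=\sum_{\n\in\Omega}\sum_{i\in\cI_\n}\mu(\n)b_i(\n)\,B\bigl(f(\n),f(\n+\e_i)\bigr).
\]
\end{definition}

Direct differentiation gives
\begin{equation}
\partial_xB(x,y)=-\Phi''(x)(y-x),\qquad \partial_yB(x,y)=\Phi'(y)-\Phi'(x).
\label{eq:partials}
\end{equation}
We need two admissible functions.
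\begin{itemize}
\item For $\Phi(x)=x\log x$ on $(0,\infty)$, we have $B(x,y)=\Psi(x,y-x)$. Its Hessian is the quadratic form $(\xi,\eta)\mapsto y(\xi/x-\eta/y)^2\ge0$.
\item For $\Phi(x)=x^2$ on $\R$, we have $B(x,y)=(y-x)^2$ and $\cW_\Phi(f)=\cE(f,f)$.
\end{itemize}

\section{Bakry--\'Emery Theory for the One-Sided Energy}
\label{sec:proof}

We compute the dissipation of $\cW_\Phi$ in Section~\ref{subsec:dissipation}. The entropy inequality follows in Section~\ref{subsec:entropy}, and the variance inequalities in Section~\ref{subsec:variance}.

\subsection{The Dissipation Inequality}
\label{subsec:dissipation}

For a function $f$ on $\Omega$, write $\bv_f(\n):=\bigl(b_i(\n)\nabla_i^+f(\n)\bigr)_{i\in\cI_\n}$. The next lemma makes no curvature assumption.

\begin{lemma}[Dissipation Inequality]
\label{lem:dissipation}
Let $\Omega$ be finite, let $\Phi$ be admissible, and let $f:\Omega\to J$. Then, for all $t\ge0$,
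\[
\frac{\mathrm d}{\mathrm dt}\cW_\Phi(f_t)
\le-\cE\bigl(\Phi'(f_t),f_t\bigr)
-\E_\mu\bigl[\Phi''(f_t)\,\bv_{f_t}^\top\bC\,\bv_{f_t}\bigr].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dissipation}]
We drop the subscript $t$ and write $\bv=\bv_f$. Fix a direction $i$. The edges in this direction are indexed by the downward closed set $\Omega_i:=\{\n\in\Omega:\n+\e_i\in\Omega\}$, and their weights in $\cW_\Phi$ are $w_i(\n):=\mu(\n)b_i(\n)=a(\n+\e_i)/\n!$. Consider the Markov generator on $\Omega_i$ given by
\[
\cL_ih(\n):=\sum_{j=1}^d\bigl(b_j(\n+\e_i)\nabla_j^+h(\n)+n_j\nabla_j^-h(\n)\bigr).
\]
It satisfies detailed balance with respect to $w_i$, because $w_i(\n)b_j(\n+\e_i)$ and $(n_j+1)w_i(\n+\e_j)$ both equal $a(\n+\e_i+\e_j)/\n!$. Therefore
\begin{equation}
\sum_{\n\in\Omega_i}w_i(\n)\,\cL_ih(\n)=0\qquad\text{for every }h:\Omega_i\to\R.
\label{eq:stationary}
\end{equation}

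Let $U(\n):=\bigl(f(\n),f(\n+\e_i)\bigr)$ for $\n\in\Omega_i$. With $\cL_i$ acting on each coordinate, we have
\begin{equation}
\partial_tU(\n)=\bigl(\cL f(\n),\,\cL f(\n+\e_i)\bigr)
=\cL_iU(\n)+\bigl((\bC_\n\bv(\n))_i,\;-\nabla_i^+f(\n)\bigr).
\label{eq:edge}
\end{equation}
Indeed, in the first coordinate the death rates agree. By \eqref{eq:C}, the birth rates differ by $b_j(\n)-b_j(\n+\e_i)=(\bC_\n)_{ij}b_j(\n)$ for $j\in\cI_\n$, and both vanish for $j\notin\cI_\n$. In the second coordinate the birth rates agree, and $\n+\e_i$ has one extra particle, whose death contributes $f(\n)-f(\n+\e_i)$.

Since $B$ is convex,
\[
\bigl\langle\nabla B(U(\n)),\,U(\m)-U(\n)\bigr\rangle\le B(U(\m))-B(U(\n)),
\qquad \m,\n\in\Omega_i.
\]
Multiplying by the rate at which $\cL_i$ jumps from $\n$ to $\m$ and summing over $\m$ gives $\langle\nabla B(U),\cL_iU\rangle\le\cL_i(B\circ U)$. By the chain rule, \eqref{eq:edge}, and \eqref{eq:partials},
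\[
\partial_t(B\circ U)\le\cL_i(B\circ U)
-\Phi''(f)\,\nabla_i^+f\,(\bC\bv)_i
-\nabla_i^+\bigl(\Phi'(f)\bigr)\,\nabla_i^+f
\qquad\text{on }\Omega_i.
\]
Multiply by $w_i=\mu b_i$ and sum over $\Omega_i$ and then over $i$. The first term on the right vanishes by \eqref{eq:stationary}. The second gives $-\E_\mu[\Phi''(f)\,\bv^\top\bC\bv]$, and the third gives $-\cE(\Phi'(f),f)$.
\end{proof}

\begin{remark}
The symmetric integrand $(y-x)\log(y/x)$ of $\cE(\log f,f)$ is convex too, but its $x$-derivative has the additional term $-\log(y/x)$. The same computation then produces the mixed expression $\bv_{\log f}^\top\bC\,\bv_f$, which need not be nonnegative when $\bC\succeq\bO$. This is why the stronger, one-sided inequality is the easier one to prove.
\end{remark}

\subsection{Modified Log-Sobolev Inequalities}
\label{subsec:entropy}

\begin{theorem}
\label{thm:phi}
If $\mu$ is ULC and $\Phi$ is admissible, then $\Ent^\Phi_\mu[f]\le\cW_\Phi(f)$ for every integrable $f:\Omega\to J$.
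\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $\Omega$ be finite. Since $\Phi''\ge0$ and $\bC_\n\succeq\bO$, Lemma~\ref{lem:dissipation} gives
\[
\frac{\mathrm d}{\mathrm dt}\cW_\Phi(f_t)
\le-\cE\bigl(\Phi'(f_t),f_t\bigr)
=\E_\mu\bigl[\Phi'(f_t)\,\cL f_t\bigr]
=\frac{\mathrm d}{\mathrm dt}\Ent^\Phi_\mu[f_t].
\]
Thus $\cW_\Phi(f_t)-\Ent^\Phi_\mu[f_t]$ is nonincreasing. It tends to $0$ because $f_t$ tends to a constant in $J$, so it is nonnegative at $t=0$.

For infinite $\Omega$ we truncate to boxes, as in \cite{CW26}. Let $\mu_N$ be $\mu$ conditioned on $S_N:=\Omega\cap\{0,\dots,N\}^d$, and mark its local data with a superscript $N$. For $\n\in S_N$ we have $\cI^N_\n=\{i\in\cI_\n:n_i<N\}$, and the birth rates in these directions are unchanged. For $i,j\in\cI^N_\n$, the point $\n+\e_i+\e_j$ can leave the box only if $i=j$. In that case the entry \eqref{eq:C}, which was at most $1$, becomes $1$. Hence
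\begin{equation}
\bC^N_\n\succeq\bC_\n|_{\cI^N_\n},\qquad \bD^N_\n=\bD_\n|_{\cI^N_\n},
\label{eq:box}
\end{equation}
where the bar denotes a principal submatrix. So $\mu_N$ is ULC, and the finite case together with $B\ge0$ gives
\[
\Ent^\Phi_{\mu_N}[f]\le\frac{\cW_\Phi(f)}{\mu(S_N)}.
\]
As $N\to\infty$, we have $\mu(S_N)\to1$ and $\E_{\mu_N}[f]\to\E_\mu[f]\in J$. Moreover, $\E_{\mu_N}[\Phi(f)]\to\E_\mu[\Phi(f)]\in(-\infty,\infty]$, by monotone convergence after subtracting an affine minorant from $\Phi$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wu}]
The first inequality is Theorem~\ref{thm:phi} with $\Phi(x)=x\log x$. The second holds edge by edge, since $B(x,y)\le B(x,y)+B(y,x)=(y-x)(\log y-\log x)$.
\end{proof}

\subsection{Brascamp--Lieb and Poincar\'e Inequalities}
\label{subsec:variance}

We combine the quadratic case of Lemma~\ref{lem:dissipation} with the classical $L^2$ duality argument, which is also the one used in \cite{CW26}. Recall that, for $\bK\succ\bO$,
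\begin{equation}
\bu^\top\bK^{-1}\bu=\sup_{\bz}\bigl(2\bu^\top\bz-\bz^\top\bK\bz\bigr).
\label{eq:dual}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Let $\Omega$ be finite, and choose $g$ with $-\cL g=f-\E_\mu[f]$. Apply Lemma~\ref{lem:dissipation} to $g$ with $\Phi(x)=x^2$ and $t=0$. The left side is $2\cE(\cL g,g)=-2\Var_\mu[f]$. Since $\cE(g,g)=\E_\mu[\bv_g^\top\bD\bv_g]$, the right side is $-2\E_\mu[\bv_g^\top\bK\bv_g]$. Thus
\[
\Var_\mu[f]\ge\E_\mu\bigl[\bv_g^\top\bK\bv_g\bigr],
\qquad\text{while}\qquad
\Var_\mu[f]=\cE(f,g)=\E_\mu\bigl[(\nabla^+f)^\top\bv_g\bigr].
\]
Subtracting the first relation from twice the second and using \eqref{eq:dual}, we obtain
\[
\Var_\mu[f]\le\E_\mu\bigl[2(\nabla^+f)^\top\bv_g-\bv_g^\top\bK\bv_g\bigr]
\le\E_\mu\bigl[(\nabla^+f)^\top\bK^{-1}\nabla^+f\bigr].
\]

For infinite $\Omega$, \eqref{eq:box} gives $\bK^N_\n\succeq\bK_\n|_{\cI^N_\n}\succ\bO$. Passing from $\mu$ to $\mu_N$ therefore restricts the supremum in \eqref{eq:dual} to a subspace and can only lower the function being maximized. The finite case now gives
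\[
\Var_{\mu_N}[f]\le\frac{1}{\mu(S_N)}\,\E_\mu\bigl[(\nabla^+f)^\top\bK^{-1}\nabla^+f\bigr],
\]
and Item~1 follows as $N\to\infty$.

If $\mu$ is $\delta$-ULC, then $\bK_\n\succeq\delta\bD_\n\succ\bO$, so $\bK_\n^{-1}\preceq\delta^{-1}\operatorname{diag}(b_i(\n))_{i\in\cI_\n}$. Hence Item~1 implies Item~2.
\end{proof}

\section{Examples}
\label{sec:examples}

We check that the constant in Theorem~\ref{thm:wu} is attained, and then give two further uses of Theorem~\ref{thm:phi}.

\begin{example}[Product Poisson Measures]
Let $\mu=\bigotimes_i\mathrm{Pois}(\lambda_i)$, so that $b_i\equiv\lambda_i$ and $\bC_\n=\bO$. For $f(\n)=\prod_i\theta_i^{n_i}$ with $\theta_i>0$, both sides of the first inequality in Theorem~\ref{thm:wu} equal $\E_\mu[f]\sum_i\lambda_i(\theta_i\log\theta_i-\theta_i+1)$.
\end{example}

\begin{example}[Beckner-Type Inequalities]
A $C^2$ function $\Phi$ is admissible if $\Phi''>0$ and $1/\Phi''$ is concave; compare \cite{Cha06}. Indeed, $v^2/r$ is jointly convex and nonincreasing in $r>0$, so $(u,v)\mapsto\Phi''(u)v^2$ is convex, and
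\[
B(x,y)=\int_0^1(1-s)\,\Phi''\bigl(x+s(y-x)\bigr)(y-x)^2\,\mathrm ds.
\]
Taking $\Phi(x)=x^p$ with $1<p\le2$, we find that for ULC $\mu$ and positive $f\in L^1(\mu)$,
\[
\E_\mu[f^p]-\E_\mu[f]^p\le\cW_\Phi(f)\le p\,\cE(f^{p-1},f).
\]
\end{example}

\begin{example}[Homogeneous Measures]
Let $\pi$ be a probability measure on $\{\n\in\N^d:\|\n\|_1=k\}$, $k\ge1$, with generating polynomial $g$. Suppose that each derivative $\partial^\n g$ is zero or log-concave on $\R_{>0}^d$. For $s>0$, let
\[
\mu_s(\n)\propto s^{\|\n\|_1}\,\partial^\n g(\mathbf 1)/\n!.
\]
Its support is the downward closure of the support of $\pi$. Its matrix $\bC_\n$ is diagonally congruent to the restriction of $-\nabla^2\log(\partial^\n g)(\mathbf 1)$ to $\cI_\n$, so $\mu_s$ is ULC.

Let $X\sim\pi$, and form $Y$ by deleting one of the $k$ particles of $X$ uniformly at random. As $s\to\infty$, we have $\mu_s\to\pi$, and the edge weights $(n_i+1)\mu_s(\n+\e_i)$ tend to $k\Pr[Y=\n,\,X=\n+\e_i]$. Fix an admissible $\Phi$ and a $J$-valued function $f$ on the support of $\pi$. Extend it by $f(\n):=\E[f(X)\mid Y=\n]$ on level $k-1$, and by any value in $J$ on the lower levels. In the limit, Theorem~\ref{thm:phi} gives
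\[
\Ent^\Phi[f(X)]\le k\,\E\bigl[B(f(Y),f(X))\bigr]
=k\bigl(\Ent^\Phi[f(X)]-\Ent^\Phi[f(Y)]\bigr).
\]
That is, $\Ent^\Phi[f(Y)]\le(1-1/k)\,\Ent^\Phi[f(X)]$. For $\Phi(x)=x\log x$ and $\pi$ supported on $\{0,1\}^d$, this is the entropy contraction of Cryan, Guo, and Mousa \cite{CGM21}.
\end{example}

\section*{AI Disclosure}

This note, including its proofs, was produced by an AI system. Theorems~\ref{thm:wu} and~\ref{thm:variance} are due to Chen and Wang, who had no part in writing it.

\end{document}
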